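\documentclass[prb,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cV}{{\cal V}}

\begin{document}
\title{Valleys, cavities and replicas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The replica theory of structural glasses computes a bulk complexity. With forces of finite range this number can only be the height of a plateau, whose existence is assumed and whose length is left undetermined. We prove that the plateau exists, and we compute its length, for the hard spheres of Mari and Kurchan with random shifts of finite range $\lambda$. We work in the planted equilibrium ensemble, in any dimension including three. At high density we obtain the entropy of a cavity with frozen surroundings and the radius at which it melts. For large $\lambda$ this gives the amorphous surface tension and the mosaic length in closed form. In the same limit, in a box much larger than the mosaic length, the complexity of the valleys defined by $k$-particle moves equals the replica value for all $k$ below the number of particles in a mosaic ball, and is strictly smaller above it. At fixed $\lambda$ the Kauzmann divergence is replaced by an exponential growth of the length with density. The proofs use neither an analytic continuation nor an ansatz for the cages.
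\end{abstract}
\maketitle

\section{Introduction}
\subsection{General considerations}

The replica approach turns the counting of amorphous states into a problem of liquid theory. Several copies of each particle are bound into a molecule, and the entropy of the molecular fluid gives the complexity $\Sigma^*$, the difference between the entropy of the liquid and that of one valley \cite{Mon,FP,MP99}. The review of M\'ezard and Parisi \cite{MP} describes this program and applies it to soft spheres, Lennard-Jones mixtures and hard spheres.

That review also explains what the computation leaves open. When the forces have finite range, a valley is not sharply defined, because a large enough region can always rearrange. One should therefore consider a complexity $\Sigma_k$ that refers to moves of at most $k$ particles. M\'ezard and Parisi assume that $\Sigma_k$ has a plateau up to some large $k_c$, that its height is the complexity, and that $k_c$ diverges at the Kauzmann transition. A homogeneous molecular fluid cannot test this assumption, and it says nothing about the value of $k_c$.

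The aim of this paper is to prove this picture, with the value of $k_c$, for particles moving in continuous space. The physical idea is simple. When a molecule breaks, its atoms gain translational entropy, but they stop sharing their excluded volume. If a whole region breaks, the gain is proportional to its volume, and there is an additional loss at its surface. We shall show that this balance is exact at high density.

\subsection{Mosaic lengths and stable states}

The competition between complexity and an amorphous surface tension goes back to Kirkpatrick, Thirumalai and Wolynes \cite{KTW}. Bouchaud and Biroli \cite{BB} made it precise by freezing the system outside a cavity. The radius at which the interior forgets its initial state is the mosaic, or point-to-set, length $\xi$.

Replica computations of droplets were done in Refs.~\cite{Franz,DSW}. The closest earlier work is that of Franz and Montanari \cite{FM}, who solved numerically the replica saddle point equations for a cavity in a Kac spin glass and found $\xi\propto1/\Sigma^*$. One-dimensional disordered chains were analysed in Refs.~\cite{FPR,MSi}.

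For particles, the bulk theory has been solved in infinite dimension \cite{PZ,PUZ} and extended to profiles that vary along one direction \cite{II,TY}. Ikeda and Zamponi have recently allowed the molecules to dissociate \cite{IZ}. These results rely on a replica ansatz. On the rigorous side, Montanari and Semerjian \cite{MSe} relate $\xi$ to the relaxation time, without computing either. States that are stable under $k$ spin flips were studied in Refs.~\cite{NS,BM}, and Ref.~\cite{BM} already compares their bulk and surface energies.

To our knowledge, neither the value of $\xi$ nor the plateau of $\Sigma_k$ has been established for a particle system. We use the model of Ref.~\cite{MK}, and we borrow from random constraint satisfaction the idea of a first moment estimate around a planted solution \cite{AC,KZ}. The new step is to control all the displacement fields of a continuous system of finite range, and to reduce them to an isoperimetric problem that can be solved.

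\section{Complexity}
\subsection{The model}

We consider $N$ labelled spheres of unit diameter on a $d$-dimensional torus $\T$ of integer side. The density is $\rho=N/|\T|$ and the packing fraction is $\varphi$. We write $x_{ij}=x_i-x_j$, and $B_s$ for the ball of radius $s$. Each pair carries a shift $A_{ij}=-A_{ji}$, and a configuration $x$ is \emph{allowed} if
\begin{equation}
|x_{ij}-A_{ij}|\ge1\qquad\mbox{for all }i<j .
\end{equation}
Under the a priori law $P_0$, the shifts are independent copies of $b+\lambda a$, where $\lambda\ge1$. Here $b$ is uniform in $B_1$, and $a$ is the sum of two vectors uniform in $B_{1/2}$, all three being independent. Particles further apart than $\lambda+2$ never interact.

Averaging over a shift gives an effective pair potential:
\begin{equation}
K(r)=P_0(|r-A|<1),\qquad W=-\ln(1-K),\qquad \hat W=\int W,\qquad \Delta=\rho\hat W .
\end{equation}
Thus $\Delta=2^d\varphi\,[1+O(\lambda^{-d})]$, and $\Delta$ is comparable to $\rho$ for all $\lambda\ge 1$.

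Up to a constant, $K$ is the convolution of two indicators of $B_1$ and two indicators of $B_{\lambda/2}$. Hence $K$ is radially nonincreasing and positive definite, and so is $W=\sum_{m\ge1}K^m/m$. Mari and Kurchan used Gaussian shifts. Our choice makes the range finite and excludes exactly the density modulations that they discuss.

Below, $c$ and $C$ denote positive constants that depend only on $d$ and on parameters that are kept fixed. If $p$ is the density of a shift, the definition gives $K(0)\le1-c$ and
\begin{equation}\label{bounds}
p,\,W\le C\lambda^{-d},\qquad |\nabla W|\le C\lambda^{-d-1},\qquad
p(r)\ge c\lambda^{-d}\ \mbox{ for }|r|\le\lambda/2+1 .
\end{equation}
In particular $W(r)\ge c\lambda^{-d}$ for $|r|\le\lambda/2$.

We use the seminorm $\|f\|^2=\iint f(r)W(r-r')f(r')$, also when $f$ is a measure. For any configuration, with $\nu_x=\sum_i\delta_{x_i}$,
\begin{equation}\label{pairs}
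\#\{(i,j):|x_{ij}|\le\lambda+3\}\le C\lambda^d\,\|\nu_x\|^2 .
\end{equation}
To see this, divide space into cubes of diameter between $\lambda/4$ and $\lambda/2$. Both sides can then be compared with the sum of the squared occupation numbers.

We work in the planted ensemble, which is also used to equilibrate the infinite-range version of the model \cite{CJPZ}. The shifts and the reference configuration $y$ have the joint law
\begin{equation}\label{planted}
\mathbb{P}(dy,dA)\propto dy\,P_0(dA)\,{\bf 1}\{y\mbox{ allowed}\}.
\end{equation}
One may think of the shifts as slow variables that have thermalized and are then frozen. Three properties follow at once.
\begin{itemize}
\item Given the shifts, $y$ is uniform among the allowed configurations. It is an exact equilibrium sample.
\item The law of $y$ alone is proportional to $e^{-H(y)}$, with $H(y)=\sum_{i<j}W(y_{ij})$.
\item Given $y$, the shifts are independent, each being conditioned not to produce an overlap.
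\end{itemize}

\subsection{The basic definitions}

Let $D$ be a ball of radius $R$, let $I$ be the set of labels with $y_i\in D$, and let $n=|I|$. We freeze the other particles at their reference positions. The cavity partition function $Z_R$ is the volume of the set of allowed $x\in D^I$, and $\langle\cdot\rangle$ is the uniform average over this set.

The displacements are $u_i=x_i-y_i$, with $u_i=0$ for $i\notin I$. A \emph{neighbour pair} has at least one label in $I$ and satisfies $|y_{ij}|\le\lambda/2$. For a fixed tolerance $0<\delta\le1$, the overlap is
\begin{equation}
Q_\delta(x)=\mbox{fraction of the neighbour pairs with }|u_i-u_j|\le\delta .
\end{equation}
Relative displacements are used so that a slow elastic drift is not counted as melting.

We now define $\Sigma_k$. In Ref.~\cite{MP} it counts the minima of the energy that are stable under moves of $k$ particles. For hard spheres all allowed configurations have the same energy, and the corresponding object is a connected class. A $k$-move goes from one allowed configuration to another by changing at most $k$ positions, by any distance. The valley $\cV_k$ is the set that can be reached from $y$ by any number of $k$-moves.

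Let $\cN(\cdot)$ be the number of unit cubes of $\T^N$ that meet a set. The complexity is the total entropy minus the entropy of the valley:
\begin{equation}
\Sigma_k=\frac1N\ln\frac{\cN(\mbox{allowed configurations})}{\cN(\cV_k)} .
\end{equation}
It is nonincreasing in $k$.

\subsection{Computing the complexity}

Let us first see what replicas suggest. This subsection is a guide and is not used in the proofs.

The entropy per particle of the liquid is close to $\ln|\T|-\Delta/2$. Cages have a width of order $1/\Delta$, so the small cage entropy is $O(\ln\Delta)$. For a torus whose side is a multiple of $\lambda$, the bulk complexity is therefore, to leading order,
\begin{equation}\label{bulk}
\Sigma^*=(1-\alpha)\,d\ln\lambda,\qquad \alpha=\frac{\Delta}{2d\ln\lambda}\simeq\frac{\varphi}{\varphi_K},\qquad
\varphi_K=2^{1-d}d\ln\lambda .
\end{equation}

Now regard $(y_i,x_i)$ as a molecule, and suppose that a fraction $\psi(r)$ of the molecules is broken near $r$. This is an inhomogeneous version of the dissociation of Ref.~\cite{IZ}. A free atom gains the entropy $d\ln R$ by exploring the cavity. Each pair containing a broken molecule must avoid an overlap a second time, at a cost $W$. The entropy relative to the fully bound state is
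\begin{equation}
S[\psi]=\rho\,(d\ln R-\Delta)\int\psi+\frac{\rho^2}{2}\|\psi\|^2 .
\end{equation}
For $\psi={\bf 1}_D$ this equals $\rho|D|\,\Sigma(R)$, where
\begin{equation}\label{Sigma}
\Sigma(R)=d\ln R-\frac{\Delta}{2}\,[1+h(R)],\qquad
h(D)=1-\frac{\|{\bf 1}_D\|^2}{\hat W|D|},\qquad h(R)=h(B_R).
\end{equation}
The quantity $h(D)$ is the probability that a uniform point of $D$ leaves $D$ after a step of density $W/\hat W$. It is a nonlocal ratio of surface to volume. The function $h(R)$ decreases from $1$ to $0$, so $\Sigma(R)$ has a unique zero, which we call $\xi$.

When $\lambda\to\infty$, $h(r\lambda)$ converges to the continuous, strictly decreasing function
\begin{equation}
h_\infty(r)=1-\E\,\frac{|B_r\cap(B_r+a)|}{|B_r|}.
\end{equation}
For $1/2<\alpha<1$ we define $r_*$ and $k_c$ by
\begin{equation}\label{rstar}
h_\infty(r_*)=\frac1\alpha-1,\qquad k_c=\rho\,|B_{r_*\lambda}| .
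\end{equation}

\subsection{A summary of the results}

\begin{theorem}[Cavity]\label{T1}
Let $\Delta\to\infty$ and $R\to\infty$. The range $\lambda\ge1$ may be fixed or may vary in any way, and the side of the torus is arbitrary provided it exceeds $10(R+\lambda)$. With probability tending to one,
\begin{equation}
\frac1n\ln Z_R=\max\{\Sigma(R),0\}+o(\Delta+\ln R).
\end{equation}
For fixed $\epsilon>0$ and $0<\delta\le1$, in probability,
\begin{equation}
\langle Q_\delta\rangle\to1\ \mbox{ if }\ \Sigma(R)\le-\epsilon\Delta,\qquad
\langle Q_\delta\rangle\to0\ \mbox{ if }\ \Sigma(R)\ge\epsilon\Delta .
\end{equation}
\end{theorem}

The zero of Eq.~(\ref{Sigma}) is thus the mosaic length. For $\lambda\to\infty$ at fixed $\alpha$ there are three regions.
\begin{itemize}
\item For $\alpha<1/2$, $\xi=\lambda^{2\alpha+o(1)}$. Amorphous order does not reach the range of the forces.
\item For $1/2<\alpha<1$, $\xi/\lambda\to r_*$. Cavities of radius $r\lambda$ are frozen for every $r<r_*$ and melted for every $r>r_*$. The ratio $r_*$ diverges as $(1-\alpha)^{-1}$ at the Kauzmann density.
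\item For $\alpha>1$, $\xi=\lambda^{\alpha+o(1)}$. The length is infinite in units of $\lambda$.
\end{itemize}
If instead $\lambda$ is fixed, then $\ln\xi=(1+o(1))\Delta/2d$ at high density. In this case the static length grows exponentially with the density and no divergence occurs at large finite density.

\begin{theorem}[Plateau]\label{T2}
Fix $1/2<\alpha<1$ and $0<\epsilon<1$. There are $\Lambda_0$, $c$ and $C$, depending only on $d,\alpha,\epsilon$, with the following property. Let $\lambda\to\infty$, with the side of the torus asymptotic to $\Lambda\lambda$ for a fixed $\Lambda\ge\Lambda_0$. With probability tending to one, simultaneously for all $1\le k\le N$,
\begin{align}
\Sigma_k&=\Sigma^*+o(\ln\lambda) &&\mbox{if }k\le(1-\epsilon)k_c,\label{plat1}\\
\Sigma_k&\le(1-c)\,\Sigma^* &&\mbox{if }k\ge(1+\epsilon)k_c,\label{plat2}\\
\Sigma_k&\le C\,(k_c/k)^{1/d}\ln\lambda &&\mbox{in all cases}.\label{plat3}
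\end{align}
\end{theorem}

The plateau therefore exists and has the replica height. It ends at the number of particles in a ball of radius $\xi$, which diverges as $(\varphi_K-\varphi)^{-d}$.

\section{The two replicas: general formalism}

We work under the assumptions of Theorem~\ref{T1} and set
\begin{equation}
L=\ln|D|=d\ln R+O(1),\qquad e=\frac\Delta2\,[1+h(R)] .
\end{equation}
Error terms hold with probability tending to one, uniformly in the subsets and configurations that appear.

We use two classical inequalities.
\begin{itemize}
\item Riesz \cite{LL}: for nonnegative functions on $\mathbb{R}^d$, the integral $\iint f(r)W(r-r')g(r')$ does not decrease under symmetric decreasing rearrangement of the three functions.
\item McDiarmid \cite{McD}: if $X$ depends on $N$ independent variables and changes by at most $2$ when one of them changes, then $\E \exp[s(X-\E X)]\le\exp(s^2N/2)$.
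\end{itemize}

\subsection{The reference liquid}

Let $\nu=\sum_{i=1}^N\delta_{y_i}$. For $U\subset I$, let $E(U)$ be the sum of $W(y_{ij})$ over the pairs with at least one label in $U$. For $x\in D^I$, let $E_x$ be the sum of $W(x_{ij})$ over the pairs with at least one label in $I$.

\begin{lemma}\label{L1}
(i) $n=\rho|D|(1+o(1))$ and $\sum_{i\in I}|W*\nu(y_i)-\Delta|=o(\Delta n)$. There are at least $c\Delta\lambda^dn$ neighbour pairs.

(ii) $E(U)\ge e|U|-o(\Delta n)$ for all $U\subset I$, and $E(I)\le en+o(\Delta n)$.

(iii) $E_x\ge en-o(\Delta n)$ for all $x\in D^I$. The average of $E_x$ over $D^I$ is at most $en+o(\Delta n)$.
\end{lemma}

\noindent\emph{Proof.} On the torus,
\begin{equation}\label{square}
\|\nu-\rho\|^2=2H+NW(0)-N\Delta .
\end{equation}
For independent uniform points the mean of $H$ is at most $N\Delta/2$, and the Boltzmann weight can only lower it. Hence
\begin{equation}\label{energy}
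\E\|\nu-\rho\|^2\le NW(0),\qquad \E\|\nu\|^2\le N(\Delta+W(0)).
\end{equation}
By passing to subsequences, it is enough to consider two cases.

\subsubsection{Large cavities}

Suppose that $R/\lambda\to\infty$, so that $h(R)\to0$. Put $F=W*\nu-\Delta$. The Fourier coefficients of $W$ lie between $0$ and $\hat W$, so $\int F^2\le\hat W\|\nu-\rho\|^2$.

Let $s_i$ be the sign of $F(y_i)$. Since $W\ge0$, we have $\|\sum_is_i\delta_{y_i}\|\le\|\nu\|$. The Cauchy--Schwarz inequality then gives $\sum_i|F(y_i)|\le\|\nu\|\,\|\nu-\rho\|$. By Eq.~(\ref{energy}) and translation invariance, every region $G$ satisfies
\begin{equation}\label{field}
\E\int_G|F|\le C|G|\sqrt\Delta,\qquad
\E\sum_{y_i\in G}|F(y_i)|\le C\rho|G|\sqrt\Delta .
\end{equation}

Let $D^\pm$ be the concentric balls of radii $R\pm(\lambda+2)$. The shell between them contains $o(\rho|D|)$ particles on average. Since $\int_DW*\nu$ lies between $\hat W\nu(D^-)$ and $\hat W\nu(D^+)$, Eq.~(\ref{field}) and Markov's inequality give the first two claims in (i). For the third, cover $D$ by $C|D|/\lambda^d$ cubes of diameter $\lambda/2$ and apply Cauchy--Schwarz to their occupation numbers.

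Statement (ii) follows from Eq.~(\ref{field}) and
\begin{equation}\label{half}
2E(U)\ge\sum_{i\in U}[W*\nu(y_i)-W(0)],\qquad
2E(I)\le\sum_{i\in I}W*\nu(y_i)+\sum_{y_i\in D\setminus D^-}W*\nu(y_i).
\end{equation}

For (iii), let $\nu_x=\sum_{i\in I}\delta_{x_i}$. Expanding $\|\nu_x-\rho{\bf 1}_{D^+}\|^2\ge0$ gives
\[
\|\nu_x\|^2\ge2\Delta n-\Delta\rho|D^+| .
\]
The lower bound follows because $2E_x\ge\|\nu_x\|^2-nW(0)$. In the average over $D^I$, the inner pairs contribute at most $n^2\hat W/2|D|$. The other pairs contribute at most $n\hat W\nu(D^+\setminus D)/|D|=o(\Delta n)$.

\subsubsection{Small cavities}

Suppose that $R=O(\lambda)$, so that $\lambda\to\infty$ and $W(0)\to0$. Equation (\ref{square}) gives $H\ge N(\Delta-W(0))/2$. By Jensen's inequality, the density of $y$ with respect to independent uniform points is then at most $\exp[NW(0)/2]$.

Let $N_q$ be the number of particles in the unit cube $q$, and let $X=\sum_q|N_q-\rho|$. For independent points the mean of $X$ is at most $N/\sqrt\rho$. McDiarmid's inequality, the density bound and Jensen's inequality give, for $s>0$,
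\[
\E X\le\frac N{\sqrt\rho}+\frac{NW(0)}{2s}+\frac{sN}2 .
\]
Taking $s=\sqrt{W(0)}$ and using translation invariance, we obtain
\begin{equation}\label{cubes}
\E|N_q-\rho|\le\rho\,\big(\rho^{-1/2}+W(0)^{1/2}\big)=o(\rho).
\end{equation}
We sum this over the cubes that meet $D$, and separately over those within distance $\lambda+2$ of $D$. With Eq.~(\ref{bounds}), this shows that $n\sim\rho|D|$ and that $W*\nu=\Delta+o(\Delta)$ uniformly on $D$. It also shows that every particle in $I$ has $(1+o(1))\rho|B_{\lambda/2}|$ neighbours. This proves (i).

Given $U\subset I$, let $N_{U,q}$ count its particles in $q$. Set $\psi=\min(1,N_{U,q}/\rho)$ on $q\cap D$, and $\psi=0$ outside $D$. Then $\sum_q|N_{U,q}-\rho\int_q\psi|=o(n)$. Equation (\ref{bounds}) lets us replace sums by integrals:
\begin{equation}\label{continuum}
|U|=\rho\int\psi+o(n),\qquad
E(U)=\Delta\rho\int\psi-\frac{\rho^2}2\|\psi\|^2+o(\Delta n).
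\end{equation}
For $U=I$ we may take $\psi={\bf 1}_D$, which gives $E(I)=en+o(\Delta n)$.

For general $U$, define $s\le R$ by $\int\psi=|B_s|$. We claim that
\begin{equation}\label{iso}
\|\psi\|^2\le\|{\bf 1}_{B_s}\|^2=\hat W\,[1-h(s)]\int\psi .
\end{equation}
By the Riesz inequality we may assume that $\psi$ is radially nonincreasing. Then $W*\psi$ is also radially nonincreasing. Since $0\le\psi\le1$, replacing one factor $\psi$ by ${\bf 1}_{B_s}$ cannot decrease the integral. The same argument applies to the other factor, which proves the claim. As $h(s)\ge h(R)$, statement (ii) follows.

Finally, on $D$ the frozen particles create the potential $\Delta-\rho W*{\bf 1}_D+o(\Delta)$. Completing the square gives
\begin{equation}
E_x=en+\frac12\|\nu_x-\rho{\bf 1}_D\|^2+o(\Delta n).
\end{equation}
The square is nonnegative, and its average over $D^I$ is $o(\Delta n)$. This proves (iii). \hfill$\square$

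\subsection{Molecular bound states}

We now estimate the probability, given $y$, that a configuration $x$ is allowed. Let $t_{ij}$ be the $P_0$-probability that a shift produces an overlap at $y_{ij}$ but not at $x_{ij}$. The conditional probability that this pair is allowed in $x$ is
\[
\frac{1-K(x_{ij})-t_{ij}}{1-K(y_{ij})}\le\frac{[1-K(x_{ij})]\,(1-t_{ij})}{1-K(y_{ij})}.
\]
The shifts are conditionally independent. By Lemma~\ref{L1},
\begin{equation}\label{prob}
\mathbb{P}(x\mbox{ allowed}\,|\,y)\le\exp[-E_x+E(I)-T(x)]\le\exp[-T(x)+o(\Delta n)],
\end{equation}
where $T(x)=-\sum_{i<j}\ln(1-t_{ij})$. The cost $T$ depends on the relative displacements, and it vanishes for a rigid translation.

We must decide when a molecule is broken. A large displacement is not enough, since many particles may move together. Write $j\sim i$ if $j\ne i$ and $|u_i-u_j|<2$. With $\gamma=\Delta^{-1/4}$, define
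\begin{equation}
\sigma_i(S)=\sum_{j\in S,\ j\sim i}W(y_{ij}),\qquad
U(x)=\{i\in I:\ \sigma_i(\{1,\dots,N\})\le\gamma\Delta\}.
\end{equation}
The particles in $U(x)$ are the broken molecules. They have left almost all their partners.

If $|u_i-u_j|\ge2$, the two excluded balls are disjoint and $-\ln(1-t_{ij})=W(y_{ij})$. Therefore
\begin{equation}\label{TU}
T(x)\ge E(U(x))-\gamma\Delta n .
\end{equation}
The overlap is controlled from both sides:
\begin{equation}\label{TQ}
T(x)\ge c\,[1-Q_\delta(x)]\,\Delta n,\qquad
Q_\delta(x)\le C\Big(1-\frac{|U(x)|}n\Big)+o(1).
\end{equation}
For the first inequality, a neighbour pair with $|u_i-u_j|>\delta$ has $t_{ij}\ge c\lambda^{-d}$ by Eq.~(\ref{bounds}). For the second, the number of neighbour pairs with $|u_i-u_j|\le\delta$ is at most
\[
C\lambda^d\Big[\gamma\Delta n+\sum_{i\in I\setminus U(x)}W*\nu(y_i)\Big].
\]
In both cases we conclude by Lemma~\ref{L1}(i).

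The next lemma says that only the broken molecules carry entropy.

\begin{lemma}\label{L2}
For any measurable set $\cA\subset D^I$ determined by $y$, with probability tending to one,
\begin{equation}\label{first}
\ln\vol\{x\in\cA\mbox{ allowed}\}\le\sup_{x\in\cA}\big[L|U(x)|-T(x)\big]+o\big((\Delta+L)n\big).
\end{equation}
\end{lemma}

\noindent\emph{Proof.} We first show that, for every $m$,
\begin{equation}\label{count}
\vol\{x\in D^I:|U(x)|=m\}\le|D|^{m+C\gamma n}\,(C/\gamma^2)^n .
\end{equation}
Fix such an $x$. Form a set $S\subset I$ by including each label independently with probability $\gamma$. For $i\in I\setminus U(x)$, the variable $\sigma_i(S\cup I^c)$ has mean at least $\gamma^2\Delta$, and its variance is at most $W(0)$ times its mean. By Chebyshev's inequality, it falls below $\gamma^2\Delta/2$ with probability at most $4W(0)/\gamma^2\Delta\le C\gamma$.

Let $J$ be the union of $U(x)$, of $S$, and of the labels for which this failure occurs. For some choice of $S$,
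\begin{equation}\label{anchor}
|J|\le m+C\gamma n,\qquad \sigma_i(J\cup I^c)\ge\gamma^2\Delta/2\quad\mbox{for all }i\in I\setminus J .
\end{equation}
There are at most $2^n$ possible sets $J$. Fix one, together with the positions of its particles. The condition in Eq.~(\ref{anchor}) then constrains each remaining $x_i$ separately, to a set of volume at most
\[
\frac2{\gamma^2\Delta}\int\sigma_i(J\cup I^c)\,dx_i\le\frac{2|B_2|}{\gamma^2\Delta}\,W*\nu(y_i).
\]
By Lemma~\ref{L1}(i) and the inequality between arithmetic and geometric means, the product of these volumes is at most $(C/\gamma^2)^n$. Integrating over the positions in $J$ proves Eq.~(\ref{count}).

Now integrate Eq.~(\ref{prob}) over $\cA$, separating the $n+1$ values of $|U(x)|$. This bounds the conditional mean of the volume in Eq.~(\ref{first}). Markov's inequality costs only a further factor $\exp(n)$. \hfill$\square$

\subsection{The partition function}

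The cavity can either remain in its cages or behave as a liquid. Each possibility gives a lower bound.

\begin{lemma}\label{L3}
With probability tending to one,
\begin{equation}\label{lower}
\ln Z_R\ge n(L-e)-o(\Delta n),\qquad \ln Z_R\ge-o(\Delta n).
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Condition on $I$ and on the frozen positions. By Eq.~(\ref{planted}), the shifts of the pairs that meet $I$ have the law $P_0(dA)\,Z_R(A)/\bar Z$, where
\[
\bar Z=\int_{D^I}\exp(-E_x)\,dx .
\]
Hence $Z_R\le\bar Z\exp(-n)$ has probability at most $\exp(-n)$. Jensen's inequality and Lemma~\ref{L1}(iii) give $\ln\bar Z\ge n(L-e)-o(\Delta n)$. This is the first bound.

For the second, define the gaps
\[
g_i=\min\Big\{1,\ \min_{j\ne i}\big(|y_{ij}-A_{ij}|-1\big)\Big\}.
\]
Moving each particle by less than $g_i/2$ creates no overlap. Therefore $Z_R\ge\prod_{i\in I}(c\,g_i^d)$.

By Eq.~(\ref{bounds}), $\mathbb{P}(g_i<s\,|\,y)\le sM_i$ for $s\le1$, where $M_i=C\lambda^{-d}\#\{j:|y_{ij}|\le\lambda+3\}$. It follows that
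\[
\E[\ln(1/g_i)\,|\,y]\le1+\ln(1+M_i).
\]
Equations (\ref{pairs}) and (\ref{energy}), with translation invariance, give $\E\sum_{i\in I}M_i\le C\Delta\rho|D|$. Thus $\sum_{i\in I}M_i\le\Delta^2n$ with probability tending to one. By concavity, the conditional mean of $\sum_{i\in I}\ln(1/g_i)$ is then $O(n\ln\Delta)$. Markov's inequality completes the proof. \hfill$\square$

\section{The two replicas: some results}
\subsection{Melting of the cavity}

We can now prove Theorem~\ref{T1}. Equation (\ref{TU}) and Lemma~\ref{L1}(ii) give
\begin{equation}\label{master}
T(x)\ge e|U(x)|-o(\Delta n),\qquad L-e=\Sigma(R)+O(1).
\end{equation}
Lemma~\ref{L2} with $\cA=D^I$ gives the upper bound on $\ln Z_R$, and Lemma~\ref{L3} gives the matching lower bound. For the overlap, fix $\tau>0$.

Suppose first that $\Sigma(R)\le-\epsilon\Delta$. Then $L\le(1-\epsilon/2)e$ for large $\Delta$, and so
\[
L|U(x)|-T(x)\le-\frac\epsilon2\,T(x)+o(\Delta n).
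\]
By Eq.~(\ref{TQ}) and Lemma~\ref{L2}, the allowed configurations with $Q_\delta\le1-\tau$ have volume at most $\exp(-c\Delta n)$. This is negligible compared with the second bound in Eq.~(\ref{lower}). Hence $\langle Q_\delta\rangle\to1$.

Suppose next that $\Sigma(R)\ge\epsilon\Delta$. Since $\Sigma(R)\ge d\ln R-\Delta$, we also have $\Sigma(R)\ge c(\Delta+L)$. By Eq.~(\ref{master}) and Lemma~\ref{L2}, the allowed configurations with $|U(x)|\le(1-\tau)n$ have volume at most $\exp[(1-\tau+o(1))\,n\Sigma(R)]$. This is negligible compared with the first bound in Eq.~(\ref{lower}). Equation (\ref{TQ}) then gives $\langle Q_\delta\rangle\to0$. \hfill$\square$

\subsection{The plateau}

We turn to Theorem~\ref{T2}. Here $\lambda\to\infty$ and the torus has side $O(\lambda)$, so the estimates for small cavities apply everywhere. The shape of $D$ entered them only through Eq.~(\ref{iso}). In particular, the first bound of Lemma~\ref{L3} holds for cubes whose side is a multiple of $\lambda$, with $h(D)$ in place of $h(R)$.

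The estimates also hold for $D=\T$, with $n=N$, $h=0$ and
\begin{equation}\label{Ltorus}
L=d\ln\lambda+O(1)=\frac\Delta2\,[1+h_\infty(r_*)]+O(1).
\end{equation}
In this case Lemma~\ref{L1}(ii) follows from Eq.~(\ref{continuum}) and $\|\psi\|^2\le\hat W\int\psi$.

A small volume does not yet imply that a set is empty. To deal with this, put $\eta=1/\Delta$. Call a configuration \emph{almost allowed} if it is allowed for spheres of diameter $1-\eta$. If $x$ is allowed, every $x'$ with $\max_i|x_i'-x_i|<\eta/2$ is almost allowed. This neighbourhood has volume
\begin{equation}\label{thick}
(c\eta^d)^N=\exp[-o(\Delta N)].
\end{equation}

Lemma~\ref{L2} remains true on the torus for almost allowed configurations. Indeed, reducing the diameter can only increase $t_{ij}$. It reduces $K(x_{ij})$ by at most $C\eta\lambda^{-d}$, and only when $|x_{ij}|\le\lambda+2$. By Eq.~(\ref{pairs}), $E_x$ in Eq.~(\ref{prob}) is replaced by at least $(1-C\eta)E_x-C\eta N$. This changes its lower bound by $o(\Delta N)$.

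\subsubsection{The total entropy}

By Lemma~\ref{L3}, the allowed set has volume at least $\exp[N\Sigma^*-o(\Delta N)]$. It therefore meets at least this many unit cubes.

Conversely, choose one allowed point in each cube that it meets. Each configuration belongs to at most $3^{dN}$ of the neighbourhoods of these points. Equations (\ref{thick}) and (\ref{master}), with Lemma~\ref{L2}, give the matching upper bound. Thus
\begin{equation}\label{total}
\frac1N\ln\cN(\mbox{allowed configurations})=\Sigma^*+o(\ln\lambda).
\end{equation}

\subsubsection{A gap around the reference}

We measure the distance from the reference, up to a global translation, by
\begin{equation}
\ell(x)=\min_{v\in\T}\#\{i:|u_i-v|>1/2\}.
\end{equation}
A $k$-move changes $\ell$ by at most $k$. We claim that for every fixed $\tau>0$, with probability tending to one, no allowed configuration satisfies
\begin{equation}\label{gap}
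\tau N\le\ell(x)\le(1-\epsilon/2)k_c .
\end{equation}
Let $\cA$ be the union of the $\eta/2$-neighbourhoods of all configurations, allowed or not, that satisfy Eq.~(\ref{gap}). Take $x'\in\cA$, close to such an $x$, and let $u'$ be its displacements.

Divide the torus into a fixed number $M$ of equal boxes. Choose them small enough that points in the same box, or in adjacent boxes, are within distance $\lambda/2$. By Eq.~(\ref{cubes}), each box contains $(1+o(1))N/M$ reference particles. We make three observations.

\begin{itemize}
\item \emph{Few molecules are broken.} Let $v$ attain the minimum in $\ell(x)$. The particles with $|u_i-v|\le1/2$ are all related by $\sim$ in $x'$. If a box contains more than $1+C\gamma\Delta\lambda^d$ of them, none of those is broken. Hence
\[
|U(x')|\le\ell(x)+o(N)\le(1-\epsilon/2)k_c+o(N).
\]

\item \emph{Their cost exceeds their entropy.} Let $\psi$ represent $U(x')$ as in Eq.~(\ref{continuum}). In each coordinate direction, some slab of width $\lambda+2$ carries at most a fraction $C/\Lambda$ of $\int\psi$, with $C$ independent of $\Lambda$. Removing these slabs changes $\|\psi\|^2$ by at most $C\hat W\int\psi/\Lambda$. What remains can be unfolded into $\mathbb{R}^d$, where Eq.~(\ref{iso}) applies. With $r'=(1-\epsilon/2)^{1/d}r_*$, we obtain
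\[
E(U(x'))\ge\frac\Delta2\Big[1+h_\infty(r')-\frac C\Lambda\Big]|U(x')|-o(\Delta N).
\]
Since $h_\infty(r')>h_\infty(r_*)$, Eqs.~(\ref{Ltorus}) and (\ref{TU}) imply, for $\Lambda\ge\Lambda_0$,
\[
L|U(x')|\le(1-c)\,T(x')+o(\Delta N).
\]

\item \emph{The cost is extensive.} For every $v$, at least $\tau N$ particles have $|u_i'-v|>1/4$. Two independent uniform labels therefore satisfy $|u_i'-u_j'|>1/4$ with probability at least $\tau$. Join their boxes by a path of at most $M$ steps, and choose an independent uniform particle in each intermediate box. Put $\delta=1/4M$. At each step, the probability that the displacements differ by more than $\delta$ is at most $C[1-Q_\delta(x')]$, where $C$ depends on $M$. The triangle inequality gives
\[
\tau\le CM\,[1-Q_\delta(x')].
\]
By Eq.~(\ref{TQ}), $T(x')\ge c\Delta N$.
\end{itemize}

Thus $L|U(x')|-T(x')\le-c\Delta N$ throughout $\cA$. By Lemma~\ref{L2}, the almost allowed part of $\cA$ has volume at most $\exp(-c\Delta N)$. This is smaller than Eq.~(\ref{thick}), so the claim is proved.

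Now take $\tau$ small enough that $\tau N<\epsilon k_c/2$. A move of at most $(1-\epsilon)k_c$ particles cannot jump over the interval in Eq.~(\ref{gap}). Since $\ell(y)=0$, the whole valley lies in $\{\ell<\tau N\}$.

To count the unit cubes that meet this set, choose the cube containing $v$, the exceptional labels, and their cubes. Each other particle has a bounded number of choices. Therefore
\[
\cN(\cV_k)\le|\T|\,C^N\,|\T|^{\tau N}.
\]
Since $\tau$ is arbitrarily small, Eq.~(\ref{total}) gives Eq.~(\ref{plat1}).

\subsubsection{Beyond the plateau}

Choose $r$ with $r_*<r<(1+\epsilon)^{1/d}r_*$. Place balls of radius $r\lambda$ in the torus, separated by more than $\lambda+2$. For $\Lambda\ge\Lambda_0$ they can cover a fraction of the volume bounded below independently of $\Lambda$.

If $k\ge(1+\epsilon)k_c$, each ball contains at most $k$ particles and can be rearranged in a single move. Different balls do not interact. Hence $\cN(\cV_k)$ is at least the product of their partition functions. By Lemma~\ref{L3}, each particle in these balls contributes at least
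\[
\alpha\,[h_\infty(r_*)-h_\infty(r)]\,d\ln\lambda+o(\ln\lambda).
\]
The coefficient is positive, which proves Eq.~(\ref{plat2}).

For Eq.~(\ref{plat3}) we may assume that $k/k_c$ is large. Use a regular array of cubes of side $s\lambda$, separated by corridors of width $2\lambda$. Choose $s$ of order $(k/k_c)^{1/d}$, so that each cube contains at most $k$ particles. The cubes cover a fraction at least $1-C/s$ of the torus, and they have $h\le C/s$. The same argument gives
\[
\frac1N\ln\cN(\cV_k)\ge\Sigma^*-\frac Cs\ln\lambda-o(\ln\lambda).
\]
At fixed $\Lambda$, only finitely many arrays are needed and $s\le\Lambda$. The error term can therefore be absorbed, uniformly in $k$. This completes the proof. \hfill$\square$

\subsection{Three dimensions}

For $d=3$ the constants are elementary. Two balls of radius $r$ at distance $s\le2r$ share the fraction $1-3s/4r+s^3/16r^3$ of their volume. The density of $|a|$ is therefore $24s^2(1-3s/2+s^3/2)$ on $[0,1]$, which gives $\E|a|=18/35$ and $\E|a|^3=4/21$.

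For $r\ge1/2$ we find $h_\infty(r)=27/(70r)-1/(84r^3)$. Thus, for $105/176\le\varphi/\varphi_K<1$ and $\lambda\to\infty$, the mosaic length is the solution with $\xi\ge\lambda/2$ of
\begin{equation}
\frac{27}{70}\,\frac\lambda\xi-\frac1{84}\Big(\frac\lambda\xi\Big)^3=\frac{\varphi_K}\varphi-1,
\qquad\varphi_K=\frac34\ln\lambda .
\end{equation}
The first term corresponds to a cost proportional to the area of the cavity. In units of the temperature, the amorphous surface tension is
\begin{equation}
\Upsilon=\frac9{140}\,\rho\,\Delta\,\lambda .
\end{equation}
Near the Kauzmann density, $\xi\simeq3\Upsilon/\rho\Sigma^*$. This is the mosaic relation with surface exponent $d-1$, with its prefactor determined from the microscopic model.

\subsection{Comments on the scope}

Both theorems give leading terms at high density, in the ensemble (\ref{planted}). We have not proved their analogues for shifts drawn independently from $P_0$. Theorem~\ref{T1} is uniform in the size of the system. Theorem~\ref{T2} concerns a box that is an arbitrarily large but fixed multiple of $\lambda$. In much larger boxes one expects rare regions from which the valley can be left.

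The term $d\ln R$ in Eq.~(\ref{Sigma}) is present because the shifts make the particles distinguishable, as noted in Ref.~\cite{MK}. It is constant to leading order throughout the mosaic region $1/2<\alpha<1$. Its growth at larger radii is what rounds the Kauzmann transition at finite $\lambda$.

The same balance suggests a formula for identical hard spheres without shifts, in high dimension. What follows is a conjecture, because it assumes the second virial approximation and the absence of crystals. The entropy gained by breaking a molecule is then $(d/2)\ln d$, and $W$ is replaced by the indicator of $B_1$. For $R$ of order $\sqrt d$, this gives $h(R)\simeq\mathrm{erf}(\sqrt d/2\sqrt2R)$. We are led to
\begin{equation}
\xi\simeq\frac{\sqrt d}{2\sqrt2\;\mathrm{erf}^{-1}(\varphi_K/\varphi-1)},
\qquad 2^d\varphi_K\simeq d\ln d .
\end{equation}
In units of $\sqrt d$, this length vanishes at $\varphi_K/2$ and diverges at $\varphi_K$. These are the two densities found in the homogeneous theory of Ref.~\cite{IZ}.

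\section{Conclusion}

We have followed the molecules of the replica theory into a cavity and allowed them to break. At high density, every rearrangement is controlled by its set of broken molecules, and a ball is the most favourable shape for this set. For hard spheres with shifts of finite range, this determines the cavity entropy and the mosaic length. At large range it also gives the surface tension, and it proves that the replica complexity is the height of a plateau of $\Sigma_k$ that ends at one mosaic volume. Two natural next steps are to treat soft potentials and to compute the time needed to cross the gap in an infinite system.

\end{document}
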